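# The eigenvalue density of Gaussian and Laguerre ensembles with a general variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean eigenvalue density of a real or complex Gaussian matrix with a doubly stochastic variance profile converges in $L^1$ to the semicircle as the largest variance tends to zero. The only other assumption is a stretched exponential lower bound on the nonzero variances. The convergence is uniform in the size of the matrix and in the geometry of the profile. The Marchenko–Pastur law holds in the same sense. We also show that the Green function near a typical site has a sine process as its inverse spectrum, whether or not the eigenvectors are localized. The main tool is an entropy identity which forces solutions of the eigenvalue equation to have locally constant intensity.

## I. Introduction

Let $S$ be a symmetric $N\times N$ matrix such that

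$$\sum_jS_{ij}=1,\qquad S_{ij}=0\quad\text{or}\quad e^{-M^{1/20}}\le S_{ij}\le \frac1M. \tag{1}$$

Let $H$ be real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), with independent centred Gaussian entries on and above the diagonal. For $i<j$ the entry $H_{ij}$ is real or circularly symmetric complex, with $\mathbb E|H_{ij}|^2=S_{ij}$. On the diagonal, $\mathbb EH_{ii}^2=2S_{ii}/\beta$.

The choice $S_{ij}=1/N$ gives the GOE and GUE. Other examples are periodic band matrices in any dimension, Wegner orbital models, and Gaussian weights on any $M$-regular graph. No upper bound on $N$ is imposed.

Write $\rho_i$ for the density of the expected spectral measure of $H$ at the coordinate vector $e_i$. The mean eigenvalue density is then $N^{-1}\sum_i\rho_i$. These densities exist: the radial part of the Gaussian vector of entries has a density, and $\det H\ne0$ almost surely by Birkhoff's theorem. We compare them with

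$$\rho(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}.$$

For the GUE, Kalisch and Braak [1] showed that the bulk density differs from $\rho$ by a term of order $1/N$ which oscillates once per level spacing. Garoni, Forrester and Frankel [2] obtained the corrections for both the GUE and the LUE, in the bulk and at the soft edge. Their formulas show that the near-crystalline order of the eigenvalues leaves only a vanishing trace in the density. Weak and local semicircle laws cannot detect this, since a rigid lattice of eigenvalues obeys them too.

For general profiles, the local law of [3] controls intervals longer than $M^{-1+\epsilon}$ when $M$ is at least a power of $N$. On shorter scales, convergence of the density has been proved for special models. These include Hermitian Wigner matrices with smooth entries [4] and, by supersymmetry, Hermitian band matrices with $S=(1-W^2\Delta)^{-1}$ in dimensions one to three [5–7]. Upper bounds of the right order are known when the profile contains full blocks [8].

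Our main result, Proposition 2, is that the phenomenon does not depend on the geometry. There is a function $\epsilon(M)\to0$ such that, for **every** $N$ and **every** $S$ satisfying (1),

$$\frac1N\sum_{i=1}^N\int_{\mathbb R}|\rho_i(E)-\rho(E)|\,dE\le\epsilon(M). \tag{2}$$

Thus the semicircle gives the expected fraction of eigenvalues in every Borel set, however finely divided. Proposition 3 is the Laguerre counterpart. Proposition 4 extends sine process universality to all these profiles, in a local form. We do not obtain a rate in (2), nor convergence of the density at every individual energy.

Sections II and III study the solution of $(H-E)\psi=\text{noise}$. Entropy was used to prove Gaussianity of waves on random regular graphs by Backhausz and Szegedy [9]; our inequality comes instead from a Kac–Rice formula. Section IV transfers the result to the Green function. Section V identifies its limit, by an argument in the spirit of Kotani theory [10], and derives loop equations. Section VI proves (2), borrowing the moment method of [11], Mermin's idea for excluding crystalline order [12], and the link between stationarity and the Cauchy law [13]. Section VII treats the sine process, using a theorem of Bourgade and Huang [14].

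*Conventions.* Limits are taken along an arbitrary sequence of profiles with $M\to\infty$. A standard Gaussian is real or complex according to $\beta$, with $\mathbb E|z|^2=1$. The Hilbert–Schmidt norm is $\|\cdot\|_2$. We regard the row $S_i$ as a diagonal matrix, and write $\|v\|_\omega^2=v^*\omega v$ for diagonal $\omega\ge0$. The random pair of sites $(c,d)$ has law $S_{cd}/N$ and is independent of $H$.

The Stieltjes transform $m$ of $\rho$ solves $m^2+zm+1=0$. For $|E|<2$ we have $|m(E)|=1$ and $\operatorname{Im}m(E)=\pi\rho(E)$. We use the weak semicircle law in the form

$$\max_i\mathbb E\left|(H-z)^{-1}_{ii}-m(z)\right|\to0,\qquad \operatorname{Im}z\ge2. \tag{3}$$

It follows from Schur's formula, because $w\mapsto-1/(z+w)$ is a contraction of the upper half-plane.

## II. Integral expression for the law of a random wave

In this section and the next, $0<|E|<2$ is fixed and constants may depend on it. The statement we are after is an average over the components of the graph $\{S_{ij}>0\}$, so we assume this graph is connected. Let $\phi$ be an independent standard Gaussian vector, and put

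$$\psi=(H-E)^{-1}\phi,\qquad x_i=|\psi_i|^2,\qquad D_i=1+\sum_jS_{ij}x_j,$$

$$u_i=\sqrt{x_i/D_i},\qquad P_{ij}=u_iS_{ij}u_j,\qquad Q=u^T(1+P)^{-1}u.$$

The matrix $P$ is diagonally similar to the strictly substochastic matrix $(S_{ij}x_j/D_i)$. Hence $\|P\|<1$ and

$$\sum_i x_i/D_i\le2Q. \tag{4}$$

Changing variables from $\phi$ to $\psi$ shows that $\psi$ has density

$$p(\psi)=q(\psi)\,\mathbb E_\psi|\det(H-E)|^\beta. \tag{5}$$

Here, for fixed $\psi$, $q(\psi)$ is the density of the Gaussian vector $H\psi-\phi$ at $E\psi$, and $\mathbb E_\psi$ is Gaussian conditioning on $H\psi-\phi=E\psi$.

After removing the phases of $\psi$, the real part of this vector has covariance $\beta^{-1}D^{1/2}(1+P)D^{1/2}$. For $\beta=2$ the imaginary part is independent of it, with $-P$ in place of $P$. Therefore

$$q(\psi)=\prod_i\Big(\frac{\beta}{2\pi D_i}\Big)^{\beta/2}\frac{e^{-\beta E^2Q/2}}{\det(1+P)^{1/2}\det(1-P)^{(\beta-1)/2}}. \tag{6}$$

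### The determinant of $H-E$

Write $(H,\phi)$ as a linear function of a real standard Gaussian vector $w$. The map $w\mapsto H$ has Lipschitz constant at most $\sqrt{2/M}$ in $\|\cdot\|_2$. Conditioning replaces $w$ by $(1-\Pi)w+\mu$, where $\Pi$ is a projection of rank $\beta N$ and $|\mu|^2=\beta E^2Q$. Since $\mu$ is the shortest vector satisfying the constraint, $\mathbb EQ<\infty$.

The function $\ell(H)=\log|\det(H-E-i\eta)|$ dominates $\log|\det(H-E)|$ and is $\sqrt N/\eta$-Lipschitz. Gaussian concentration gives

$$\log\mathbb E_\psi e^{\beta\ell}\le\beta\,\mathbb E\ell+\frac{C(N+Q)}{\eta\sqrt M}+\frac{CN}{M\eta^2}.$$

Let $\eta\to0$ slowly, and use (3) and $\int\log|\lambda-E|\,\rho(\lambda)d\lambda=E^2/4-1/2$. This yields

$$\log\mathbb E_\psi|\det(H-E)|^\beta\le\beta N\Big(\frac{E^2}4-\frac12\Big)+o(N+Q). \tag{7}$$

### The determinants of $1\pm P$

Put $\Lambda=e^{M^{1/20}}$; each site has at most $\Lambda$ neighbours. Call a random variable $X$ *tame* if $\mathbb P(|X|>\Lambda^Ct)\le Ct^{-1/C}$ for $t\ge1$. Tameness is preserved by products, and by sums of $\Lambda^C$ terms. It implies $\|\log_+|X|\|_{L^2}\le CM^{1/20}$.

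**Lemma 1.** *The variables $1/x_i$ and $x_i/N^C$ are tame, and so is $x_j/x_i$ when $S_{ij}>0$.*

*Proof.* Let $G$ be the resolvent at $E$ of any principal minor, and let $G^i$ be the resolvent after also deleting $i$. With $h$ the $i$th column,

$$-1/G_{ii}=E-H_{ii}+h^*G^ih.$$

Given $G^i$, this is a quadratic polynomial in $O(\Lambda)$ Gaussians with constant term $E$. Its $L^2$ norm is therefore at least $C^{-1}\Lambda^{-1/2}$. A quadratic Gaussian polynomial $f$ satisfies $\mathbb P(|f|<t\|f\|_{L^2})\le C\sqrt t$ by [15], so $G_{ii}$ is tame.

The identity $|G_{ij}|^2=G_{ii}(G_{jj}-G^i_{jj})$ now shows that all entries are tame, and hence so is $1/G_{ii}$. This gives the upper bound on $x_i$.

For the full matrix put $b=G^i\phi$. Then

$$\psi_i=G_{ii}(\phi_i-h^*b),\qquad \psi_j=b_j-(G^ih)_j\psi_i.$$

Given $b$, the Gaussian $\phi_i-h^*b$ has variance at least $1+S_{ij}|b_j|^2$. The other two claims follow. ∎

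The graph has minimum degree at least $M-1$, so it has a dominating set of size at most $N(1+\log M)/M$; see [16]. Joining its points by paths of length at most three gives a connected set $R_0$ of size $O(N\log M/M)$ in which every site $i$ has a neighbour $i'$.

Expanding in traces gives $\det(1+P)\ge\det(1-P)$. To bound the latter we delete sites one at a time. Deleting $i$ divides the principal minor of $1-P$ by the probability that the killed chain $(S_{ij}x_j/D_i)$, started at $i$, does not return within the current set. This probability is at least $1/D_i$. It is also at least $S_{ij}x_j/D_i$ for any $j$ already deleted.

First delete $R_0$, along a spanning tree. Then delete the sites with $S_{ii'}x_{i'}/D_i<e^{-M^{1/8}}$. By Lemma 1 the expected logarithmic cost is at most

$$C\big(\log N+|R_0|M^{1/20}+NM^{1/10-1/8}\big)=o(N).$$

The remaining submatrix of $P$ has norm at most $1-e^{-M^{1/8}}$. Its contribution to $-\log\det(1-P)$ is thus at most $\operatorname{tr}P+CM^{1/8}\operatorname{tr}P^2$.

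By (4), $\operatorname{tr}P\le2Q/M$. Separating the at most $2QM^{-1/4}$ sites with $u_i^2>M^{1/4}$ gives $\operatorname{tr}P^2\le4QM^{-1/4}+NM^{-1/2}$. Hence

$$-\mathbb E\log\det(1-P)=o(N+\mathbb EQ).$$

Let $\mathsf h=-\mathbb E\log p(\psi)$ be the differential entropy of $\psi$, and put $\mathsf h_0=\frac\beta2\sum_i\mathbb E\log(2\pi eD_i/\beta)$. Inserting our estimates in (5) and (6) gives

$$\mathsf h\ge\mathsf h_0+\frac{\beta E^2}2\Big(\mathbb EQ-\frac N2\Big)-o(N+\mathbb EQ). \tag{8}$$

## III. Bulk asymptotics of the wave

We now bound $\mathsf h$ from above in two ways.

Let $R$ contain each site independently with probability $M^{-1/2}$. For $k\in R\cup R_0$, obtain $\hat x_k$ by rounding $\log x_k$ up to a multiple of $1/M$. Let $\mathcal G$ be generated by $R$ and these numbers.

Encode them by their ratios along a spanning tree of $R_0$ and along the edges $kk'$. By Lemma 1 each ratio has Shannon entropy $O(\log M)$, and the value at the root has entropy $O(\log N)$. So conditioning on $\mathcal G$ lowers $\mathsf h$ by $o(N)$. Define

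$$\hat D_j=1+\sqrt M\sum_{k\in R}S_{jk}\hat x_k+M^{-1}S_{jj'}\hat x_{j'},\qquad\text{so that}\qquad \mathbb E[\hat D_j\mid\psi]\le(1+o(1))D_j. \tag{9}$$

### Comparison with independent Gaussians

Put $y_{ij}=x_i/(\hat D_j+\sqrt M S_{ij}x_i)$. We have

$$\sum_{i\in R}\frac{\sqrt MS_{ij}x_i}{1+\sqrt M\sum_{k\in R}S_{jk}x_k}\le1.$$

Averaging over $R$ gives $\sum_iS_{ij}\mathbb Ey_{ij}\le1$, and so $\mathbb Ey_{cd}\le1$.

Write $x_i/\hat D_j=y_{ij}e^{\epsilon_{ij}}$. Then $1-e^{-\epsilon_{ij}}\le y_{ij}/\sqrt M$, and $e^{\epsilon_{ij}}$ is tame when $S_{ij}>0$. By Cauchy–Schwarz, $\mathbb E\epsilon_{cd}\le CM^{1/20-1/4}\to0$.

Set $Z_i=\psi_i\prod_j\hat D_j^{-S_{ij}/2}$. Choose $t\to\infty$ with $t\,\mathbb E\epsilon_{cd}\to0$. Let $f(y)=y$ for $y\le t$ and $f(y)=t+t\log(y/t)$ for $y>t$. Since $f(ye^\epsilon)\le y+t\epsilon$, the arithmetic–geometric mean inequality gives

$$\mathbb Ef(|Z_c|^2)\le1+o(1).$$

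Let $\kappa_i\ge0$ be the mean relative entropy of the law of $Z_i$ given $\mathcal G$, with respect to the density proportional to $e^{-\beta f(|z|^2)/2}$. This density tends to the standard Gaussian. Subadditivity of entropy now yields

$$\mathsf h\le\mathsf h_0-\frac\beta2\sum_i\mathbb E\log\frac{D_i}{\hat D_i}-\sum_i\kappa_i+o(N). \tag{10}$$

By (9), $\mathbb E\log(D_i/\hat D_i)\ge-o(1)$. Comparing (8) with (10), and using (4), we obtain the preliminary bounds

$$\mathbb EQ=O(N),\qquad \sum_i\mathbb E\log_+(x_i/\hat D_i)=O(N). \tag{11}$$

### Comparison with a wave at the spectral edge

Fix $L$ large and $\delta$ small. Put $k_i=\lfloor\log_+(x_i/\hat D_i)/\log L\rfloor$ and $T_i=\hat D_iL^{k_i}$, so that

$$x_i/L\le T_i\le\hat D_i+x_i.$$

By (11) the $k_i$ have average mean $O(1/\log L)$. Their total entropy is therefore at most $\epsilon_LN$, where $\epsilon_L\to0$ as $L\to\infty$.

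Given $(T_i)$, take as reference law that of $(H+\delta V-2)^{-1}\phi'$, built from fresh variables. Here $V$ is diagonal with real standard Gaussian entries, and $\phi_i'$ is Gaussian with variance $1+\delta^2T_i$. The reference density has the form $q'(\psi)\,\mathbb E'_\psi|\det(H+\delta V-2)|^\beta$, as in (5).

The new covariance dominates the old one. Together with Hadamard's inequality, this gives

$$-\log q'(\psi)\le\frac\beta2\sum_i\log\frac{2\pi D_i}\beta+2\beta Q+C\sum_i\frac{(M^{-1}+\delta^2)x_i+\delta^2T_i}{D_i}.$$

By (4), (9) and (11), the last sum has mean $O((M^{-1}+\delta^2)N)$.

Let $\bar\mu$ be the spectral distribution of $H+\delta V$, averaged first under $\mathbb E'_\psi$ and then over the original $\psi$ and $R$. It has two properties.

- It is within Wasserstein distance $C\delta+o(1)$ of $\rho$. Indeed, by the description of conditioning in Section II, the conditioned matrix differs from an unconditioned $H$ by at most $C(M^{-1}+\delta^2)(N+Q)$ in mean squared $\|\cdot\|_2$.
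- Its density is at most $C\sqrt L/\delta$. Indeed, given $H$ and the constraint, the $\delta V_{ii}$ are independent Gaussians of variance at least $\delta^2/(1+2L)$. Wegner's estimate [17] bounds the mean eigenvalue density by the largest of their densities.

The first property gives $\bar\mu(|\lambda-2|\le\sqrt\delta)\le C\sqrt\delta+o(1)$. Cutting off the logarithm at $\sqrt\delta$ and then at $\delta^2$, we find

$$\int\log|\lambda-2|\,d\bar\mu\ge\frac12-C\sqrt\delta\log(1/\delta)-C\delta\sqrt L-o(1).$$

Apply Gibbs' inequality to the reference law and Jensen's inequality to its determinant factor. Letting $\delta\to0$ and then $L\to\infty$ gives

$$\mathsf h\le\mathsf h_0+2\beta\Big(\mathbb EQ-\frac N2\Big)+o(N). \tag{12}$$

### The case of equality

Since $E^2<4$, (8) and (12) force $\mathbb EQ\ge N/2-o(N)$. Then (8) and (10) give

$$\mathbb EQ/N\to\tfrac12,\qquad \mathbb E\log(D_c/\hat D_c)\to0,\qquad\mathbb E\kappa_c\to0.$$

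The second limit and (9) imply $\hat D_c/D_c\to1$ in probability. The third, by Pinsker's inequality, says that $Z_c$ is asymptotically a standard Gaussian independent of $(\mathcal G,c,d)$.

The $S_c$-weighted geometric mean of the $y_{cj}$ is $(1+o(1))|Z_c|^2$, while their arithmetic mean has expectation at most one. So the difference of the two means tends to zero in $L^1$. The ratio of $y_{cd}$ to the geometric mean therefore tends to one, which gives

$$\psi_c/\sqrt{D_d}-Z_c\to0\quad\text{in probability}.$$

Since $\mathbb E[x_c/D_d]=1-\mathbb E[1/D_d]$, Fatou's lemma shows that $D_d\to\infty$.

Finally, (4) gives $\mathbb E[x_c/D_c]\le1+o(1)$. By the independence of $Z_c$, any limit $r$ of $D_d/D_c$ has $\mathbb Er\le1$. By symmetry $\mathbb E[1/r]\le1$ as well, so $r=1$. Interchanging $c$ and $d$, we have proved the following.

**Proposition 1.** *Fix $0<|E|<2$. Then, in probability, $\|\psi\|_{S_c}\to\infty$ and $\|\psi\|_{S_d}/\|\psi\|_{S_c}\to1$. Moreover $\psi_d/\|\psi\|_{S_c}$ converges in law to a standard Gaussian. Its squared modulus has mean one, and is therefore uniformly integrable.*

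## IV. From the wave to the Green function

From now on $E$ is uniform on a compact interval $I\subset(-2,2)\setminus\{0\}$, independently of everything else. The symbols $O(1)$ and $o(1)$ are understood in probability.

Put $\nu=S_c$ and $\sigma=S_d$, and ignore the event $c=d$, which has probability at most $1/M$. Superscripts denote deleted indices, and resolvents are extended by zero. Thus $G^{cd}=(H^{cd}-E)^{-1}$. Write $r_\zeta(a)=a/(1-\zeta a)$. If $A=\omega^{1/2}X^{-1}\omega^{1/2}$, then

$$r_\zeta(A)=\omega^{1/2}(X-\zeta\omega)^{-1}\omega^{1/2}.$$

We use two standard facts repeatedly.

**(a)** A Herglotz function $F$ satisfies $|\{E\in I:|F(E)|>t\}|\le C(1+|F(i)|)/t$. So for $\omega\in\{\nu,\sigma,\nu+\sigma\}$, the diagonal entries and the $\omega$-weighted trace of $(H-E-\zeta\omega)^{-1}$ are tight, uniformly in $\operatorname{Im}\zeta\ge0$. The same holds for minors, and for quadratic forms in vectors of tight norm that do not depend on $E$.

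**(b)** Let $\xi$ be a standard Gaussian vector, independent of a real number $e$ and a Hermitian matrix $T$. Then $e+\xi^*T\xi$ is $O(1)$, or $o(1)$, exactly when both $e+\operatorname{tr}T$ and $\|T\|_2$ are. This follows from the Paley–Zygmund inequality.

**Lemma 2.** *Let $G$ be $G^c$, $G^d$ or $G^{cd}$, let $\omega$ be as in (a), and put $A=\omega^{1/2}G\omega^{1/2}$. Then $\operatorname{tr}A$ is tight, and the eigenvalues $(a_k)$, ordered by decreasing modulus, are tight in $\ell^2$.*

*Proof.* Facts (a) and (b) bound $\operatorname{tr}A$ and $\|A\|_2$. The tails are controlled by (a) and the inequality $\sum_{|a_k|\le1/K}a_k^2\le2K^{-1}\operatorname{Im}\operatorname{tr}r_{iK}(A)$. ∎

Now let $H'$ be $H$, $H^c$ or $H^d$, and let $j\in\{c,d\}$ be an index still present in $H'$. Put $\omega=S_j$, and let $G$ be the resolvent after deleting $j$. Write the off-diagonal part of column $j$ as $h=\omega^{1/2}\xi$. Let $\mathcal F$ be generated by all variables other than row and column $j$ of $H'$. Put

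$$A=\omega^{1/2}G\omega^{1/2},\qquad\Gamma=E+\xi^*A\xi.$$

For an $\mathcal F$-measurable source $f$, the vectors $\psi=(H'-E)^{-1}f$ and $b=Gf$ satisfy

$$\psi=b+\psi_j(e_j-Gh),\qquad\psi_j=\frac{h^*b-f_j}{\Gamma-H_{jj}},\qquad\|\psi-b\|_{\nu+\sigma}=O(\|b\|_\omega+|f_j|). \tag{13}$$

**Lemma 3.** *Let $\Delta$ be real, diagonal and $\mathcal F$-measurable, with $|\Delta|\le\nu+\sigma$. Suppose that on an event in $\mathcal F$,*

$$\|b\|_\omega=1,\qquad\|b\|_{\nu+\sigma}=O(1),\qquad f_j=o(1),\qquad\psi^*\Delta\psi=o(1).$$

*Put $T=\omega^{1/2}G\Delta G\omega^{1/2}$. Then on this event $b^*\Delta b$, $\operatorname{Re}\,b^*\omega G\Delta b$, $\operatorname{tr}T$ and $\|T\|_2$ are all $o(1)$.*

*Proof.* We first prove a nondegeneracy statement.

$(*)$ *Let $T'$ be Hermitian and $\mathcal F$-measurable, with eigenvalues tight in $\ell^1$. If $\Gamma-\xi^*T'\xi=o(1)$ on $\Omega\in\mathcal F$, then $\mathbb P(\Omega)\to0$.*

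By (b), both $\|A-T'\|_2$ and $E+\operatorname{tr}(A-T')$ are $o(1)$ on $\Omega$. The function $r_{iK}(a)-a$ has derivative at most $2K|a|$ in modulus. The Hoffman–Wielandt inequality therefore gives, on $\Omega$ and for fixed $K$,

$$E+\operatorname{tr}r_{iK}(A)=\operatorname{tr}r_{iK}(T')+o(1).$$

As $K\to\infty$, both $\operatorname{tr}r_{iK}(T')$ and $\|r_{iK}(A)\|_2$ tend to zero in probability, uniformly along the sequence. So $E+\xi^*r_{iK}(A)\xi$ becomes small on $\Omega$. Up to $o(1)$ this quantity equals $-1/(H'-E-iK\omega)^{-1}_{jj}$. Fact (a) now forces $\mathbb P(\Omega)\to0$, which proves $(*)$.

Next put $v=\omega^{1/2}b$ and $w=\omega^{1/2}G\Delta b$. Decompose $\xi=tv+\xi_\perp$ with $\xi_\perp\perp v$. Multiplying the hypothesis on $\psi$ by $\Gamma^2$ and using (13) gives

$$\Gamma^2\,b^*\Delta b-2\Gamma\operatorname{Re}(\bar t\,w^*\xi)+|t|^2\xi^*T\xi=o(1). \tag{14}$$

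The left side is a polynomial of bounded degree in the Gaussian $t$, with coefficients independent of $t$. So every coefficient is $o(1)$.

Let $\Gamma_0$ be the value of $\Gamma$ at $t=0$. Since $\Gamma-\Gamma_0$ is a form of rank at most two, $(*)$ shows that $\Gamma_0$ cannot be $o(1)$ on $\mathcal F$-events of nonvanishing probability. The constant term of (14) thus gives $b^*\Delta b=o(1)$. The linear term gives $\Gamma_0\,w^*\xi_\perp=o(1)$, so the component of $w$ orthogonal to $v$ is $o(1)$. What remains is

$$\xi^*T\xi-2\Gamma\operatorname{Re}w^*v=o(1).$$

By Lemma 2 with weight $\nu+\sigma$, the eigenvalues of $T$ are tight in $\ell^1$. Applying $(*)$ on $\{|\operatorname{Re}w^*v|>\epsilon\}$ shows that $\operatorname{Re}w^*v=o(1)$. Fact (b) finishes the proof. ∎

We apply the lemma four times. From here on, write

$$A=\nu^{1/2}G^{cd}\nu^{1/2},\qquad B=\sigma^{1/2}G^{cd}\nu^{1/2},\qquad A'=\sigma^{1/2}G^{cd}\sigma^{1/2}.$$

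In the first three applications $\Delta=\sigma-\nu$. Call $H'$ *flat* if its solution with source $\phi$ has $\|\psi\|_\nu\to\infty$ and $\|\psi\|_\sigma/\|\psi\|_\nu\to1$. By (13), a flat $H'$ satisfies the hypotheses of Lemma 3 once $\phi$ is divided by $\|G\phi\|_\omega$. The conclusion shows that its minor is flat too.

1. By Proposition 1, $H$ is flat. Hence so are $H^c$, $H^d$ and $H^{cd}$. With $h_c$ the column at $c$, we also get $(G^ch_c)^*\Delta G^ch_c=o(1)$.

2. Take $(H',j)=(H^d,c)$ and $(H^c,d)$. Then $B^*B-A^2$ and $A'^2-BB^*$ have trace and Hilbert–Schmidt norm $o(1)$.

3. Take $(H',j)=(H^c,d)$ with source $h_c/\|G^{cd}h_c\|_\sigma$, on the event that the denominator exceeds $\epsilon$. Step 1 supplies the hypothesis. Write $h_c=\nu^{1/2}\xi_c$ and let $\epsilon\to0$. We obtain $\operatorname{Re}\,\xi_c^*B^*(A'B-BA)\xi_c=o(1)$. By (b) and step 2, $\|B^*A'B-A^3\|_2=o(1)$.

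4. Take $(H',j)=(H,c)$, the source $\phi$ normalized as before, and $\Delta=\nu1_J$. Here $J$ is any $\mathcal F$-measurable set with $\nu(J)=o(1)$. The uniform integrability in Proposition 1 supplies the hypothesis, and we obtain

$$\sum_{k\in J}\nu_k\|G^ce_k\|_\nu^2=o(1). \tag{15}$$

By Lemma 2, the convergence $B^*B-A^2\to0$ also holds in trace norm. The Powers–Størmer inequality $\||B|-|A|\|_2^2\le\|B^*B-A^2\|_1$ then gives a unitary $U$ (orthogonal if $\beta=1$) with $\|B-UA\|_2=o(1)$.

Step 3 now reads $\|A(U^*A'U-A)A\|_2=o(1)$. So $U^*A'U$ and $A$ agree asymptotically when compressed to the spectral subspace $|A|>\epsilon$. Their Hilbert–Schmidt norms also agree asymptotically, by step 2. Using Lemma 2 for the tails, we conclude that

$$\|B-UA\|_2=o(1),\qquad\|A'-UAU^*\|_2=o(1). \tag{16}$$

## V. The limiting Green function

Let $G^c(\zeta)=(H^c-E-\zeta\nu)^{-1}$, and define $G^{cd}(\zeta)$ likewise. Let $\iota\in\{0,1\}$ be any measurable function of $(c,E)$, possibly depending on $S$. Carrying $\iota$ along will allow us to test the density on arbitrary sets of energies.

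By Lemma 2, pass to a subsequence along which $E$, $\iota$, the eigenvalues $(a_k)$ of $A$, $\alpha=\operatorname{tr}A$ and $\tau=\operatorname{tr}(A'-A)$ converge jointly in law. Use the same letters for the limits.

If $h_d=\sigma^{1/2}\xi$ is the column at $d$, the resolvent identity gives

$$h_d^*G^{cd}(\zeta)h_d=\xi^*\big[A'+\zeta B(1-\zeta A)^{-1}B^*\big]\xi.$$

By (16) and Schur's formula, the functions $\operatorname{tr}\nu G^{cd}(\zeta)$, $h_d^*G^{cd}(\zeta)h_d$, $G^c_{dd}(\zeta)$ and $\operatorname{tr}\nu G^c(\zeta)$ converge jointly in law to, respectively,

$$s^\circ=\alpha+\zeta\sum_ka_kr_k,\qquad\Theta=\tau+s^\circ+\sum_k(y_k-1)r_k,\qquad g=\frac{-1}{E+\Theta},\qquad s=s^\circ+g\Theta'. \tag{17}$$

Here $r_k=r_\zeta(a_k)$. The $y_k$ are squared moduli of independent standard Gaussians, independent of $(E,\iota,(a_k),\alpha,\tau)$. Note that $\Theta'=\sum_k y_kr_k^2$.

Let $\mathcal S$ be generated by $(E,\iota,s)$. Before the limit, $\operatorname{tr}\nu G^c(\zeta)$ is exactly the average of $G^c_{dd}(\zeta)$ over $d$. Also

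$$\operatorname{Im}G^c_{kk}(\zeta)=\operatorname{Im}\zeta\,\|G^c(\zeta)e_k\|_\nu^2\le C_\zeta\|G^ce_k\|^2_\nu.$$

So (15) gives uniform integrability of the imaginary part on events where the trace is bounded. Therefore

$$\mathbb E[\operatorname{Im}g(\zeta)\mid\mathcal S]=\operatorname{Im}s(\zeta). \tag{18}$$

### Behaviour at infinity

**Lemma 4.** *We have $\tau=0$. As $K\to\infty$, both $s(iK)$ and $g(iK)$ tend to $m=m(E)$ in probability.*

*Proof.* Since $\sum_k|r_{iK}(a_k)|^2\to0$, fact (a) shows that $g(iK)-\gamma_K\to0$, where

$$\gamma_K=-1/(E+\tau+s^\circ(iK)).$$

Let $\gamma$ be a subsequential limit in law of $\gamma_K$, jointly with the other variables.

For $t>0$, the functions $z\mapsto\mathbb E\exp\{it(H^c-z-iK\nu)^{-1}_{dd}\}$ are bounded and analytic. By (3) they converge to $e^{itm(z)}$, so their boundary values converge weakly. Hence

$$\mathbb E[e^{it\gamma}\mid E]=e^{itm}. \tag{19}$$

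We claim that $\mathbb E|\gamma|^2\le1$. There are two cases.

On the event $\Omega$ that some $a_k\ne0$, put $X_K=\operatorname{Im}\Theta(iK)/\operatorname{Im}s^\circ(iK)$. Averaging over the $y_k$, this has mean one and bounded variance. We have

$$|s(iK)-s^\circ(iK)|\le K^{-1}|g(iK)|\,X_K\operatorname{Im}s^\circ(iK).$$

Thus $\operatorname{Im}s(iK)/\operatorname{Im}s^\circ(iK)\to1$ on $\Omega$. In particular $\Omega$ is the event that $s$ is nonconstant, and so belongs to $\mathcal S$. On it,

$$\operatorname{Im}g(iK)/\operatorname{Im}s(iK)=|\gamma_K|^2X_K+o(1).$$

By (18) and Fatou's lemma, $\mathbb E[|\gamma|^2;\Omega]\le\mathbb P(\Omega)$.

Off $\Omega$ we use $\psi=G^c\phi$ instead. The average over $d$ of $|\psi_d|^2/\|\psi\|_\nu^2$ is one. By (13) and the flatness of $H^{cd}$, its limit off $\Omega$ is $|\gamma|^2|t|^2$, with $t$ an independent standard Gaussian. So $\mathbb E[|\gamma|^2;\Omega^c]\le\mathbb P(\Omega^c)$, and the claim follows.

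Now (19) gives $\mathbb E[\gamma\mid E]=m$. Since $|m|=1$, we must have $\gamma=m$. Equivalently, $\tau+s^\circ(iK)\to m$.

By interlacing, a rank one perturbation changes $\operatorname{tr}r_{iK}$ by at most $\pi/K$. This gives

$$|s(iK)-s^\circ(iK)|\le\pi/K. \tag{20}$$

It also shows that $\operatorname{tr}r_{iK}(\sigma^{1/2}G^d\sigma^{1/2})$ is within $\pi/K$ of $\operatorname{tr}r_{iK}(A')$, whose limit is $\tau+s^\circ(iK)$. The former has the same joint law with $E$ as $\operatorname{tr}\nu G^c(iK)$. Hence $s(iK)\to m$, and (20) gives $\tau=0$. ∎

### Loop equations

Let $\delta=\frac14\min_I\operatorname{Im}m$. Put $\chi_K=\chi(s(iK)-m)$, where $\chi$ is a smooth cutoff equal to one for $|z|\le\delta$ and to zero for $|z|\ge2\delta$. Throughout, $K$ is large.

By (20), $\chi_K\ne0$ implies $\operatorname{Im}s^\circ(iK)\ge\delta$. On the latter event, $\operatorname{Im}\Theta(iK)$ is a weighted sum of the $y_k$, with weights at most $1/K$ and total weight at least $\delta$. So the conditional moments of $g(iK)$, up to any fixed order, are bounded uniformly in large $K$. The Schwarz–Pick lemma extends this integrability to $g$ and its derivatives at other points.

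By (18), the analytic function $\mathbb E[g\mid\mathcal S]-s$ is a real constant. Letting $\zeta=iK\to i\infty$ and using Lemma 4, we see that

$$\mathbb E[g(\zeta)\mid\mathcal S]=s(\zeta). \tag{21}$$

Extend $s$ and $g$ to the lower half-plane by conjugation. Let $F$ be a smooth function of $E$, $\iota$ and finitely many values $s(w)$ with $w\notin\mathbb R$. Define a derivation on such functions by the chain rule and

$$\mathcal D_\zeta s(w)=\partial_w\frac{s(\zeta)-s(w)}{\zeta-w}.$$

The Herglotz representation gives

$$|\mathcal D_\zeta s(w)|\le\frac{|\operatorname{Im}s(w)|}{|\operatorname{Im}\zeta\,\operatorname{Im}w|}. \tag{22}$$

Apply the integration by parts formula $\mathbb E[(y_k-1)f]=\frac2\beta\mathbb E[y_k\partial_{y_k}f]$ to $f=r_k(\zeta)g(\zeta)\chi_KF$, and sum over $k$. From (17),

$$(\Theta-s^\circ)g=-1-(E+s)g+g',\qquad\partial_{y_k}g=g^2r_k,\qquad\partial_{y_k}s=(gr_k)',$$

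$$g(\zeta)g(w)\sum_ky_kr_k(\zeta)r_k(w)=\frac{g(\zeta)-g(w)}{\zeta-w}.$$

The resulting identity is affine in $g$, so (21) allows us to replace $g$ by $s$. With $\Phi(s)=s^2+Es+1$, we obtain

$$\mathbb E\Big[\Big(\Phi(s(\zeta))+\big(\tfrac2\beta-1\big)s'(\zeta)\Big)\chi_KF+\tfrac2\beta\mathcal D_\zeta(\chi_KF)\Big]=0. \tag{23}$$

## VI. Bulk asymptotics of the density

### Concentration

Put $Y_K=iK\chi_K\Phi(s(iK))$ and $\mathcal V_K=iK\chi_K\mathcal D_{iK}$. At $\zeta=iK$, equation (23) reads

$$\mathbb E[(Y_K+\epsilon_K)F]=-\tfrac2\beta\,\mathbb E[\mathcal V_KF], \tag{24}$$

where $\epsilon_K=iK\big[(\tfrac2\beta-1)\chi_Ks'(iK)+\tfrac2\beta\mathcal D_{iK}\chi_K\big]$.

The variable $\epsilon_K$ is bounded. By Lemma 4 the Herglotz functions $s(K\zeta)$ tend to the constant $m$. Hence $Ks'(iK)\to0$ and $\epsilon_K\to0$ in probability.

Take $F=\bar Y_K|Y_K|^{2p-2}$ in (24). By (22),

$$\mathbb E|Y_K|^{2p}\le C_p\,\mathbb E\big(|Y_K|^{2p-1}+|Y_K|^{2p-2}\big).$$

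So all moments of $Y_K$ are bounded uniformly in $K$.

If $|s(iK)-m|>\delta$, then $s(iK')$ must cross the annulus $\delta/2\le|s-m|\le\delta$ as $K'$ increases from $K$. In the annulus $|Y_{K'}|\ge K'/C$, and the speed with respect to $\log K'$ is at most $\operatorname{Im}s\le2$. Integrating Markov's inequality over $\log K'$ gives

$$\mathbb P(|s(iK)-m|>\delta)\le C_pK^{-p}\qquad\text{for all }p. \tag{25}$$

### Absence of oscillations

Fix $n$, and let $Y$ be the average of $Y_{K^l}$ over $1\le l\le n$. By (22), the variables $\mathcal V_K\bar Y_{K'}$ are uniformly bounded. Moreover

$$\mathcal D_\zeta s(w)=\frac{s(\zeta)-s(w)}{(\zeta-w)^2}-\frac{s'(w)}{\zeta-w}, \tag{26}$$

so they tend to zero in probability when $K,K'\to\infty$ with ratio tending to $0$ or $\infty$. Averaging (24) over the scales $K^l$, with $F=\bar Y$, therefore gives

$$\limsup_{K\to\infty}\mathbb E|Y|^2\le C/n.$$

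Now let $F$ have compact support. By (26), $\mathcal V_KF$ converges boundedly in probability to $-\partial_xF(s(\cdot+x))|_{x=0}$. Average (24) over the same scales, and let $K\to\infty$ and then $n\to\infty$. This derivative is seen to have mean zero.

Translates of $F$ are test functions of the same kind. So **given $(E,\iota)$, the law of $s$ is invariant under real translations.**

### The Cauchy law

By Lemma 2 we may assume that the eigenvalues of $\nu^{1/2}G^c\nu^{1/2}$ also converge, to $(\tilde a_k)$. The reciprocals of the nonzero $\tilde a_k$ are the poles of $s$. The limit of $h_c^*G^c(\zeta)h_c$ is

$$\tilde\Theta(\zeta)=s(\zeta)+\sum_k(\tilde y_k-1)r_\zeta(\tilde a_k),$$

with fresh variables $\tilde y_k$ distributed as the $y_k$.

For $t>0$, the analytic function $\mathbb E[e^{it\tilde\Theta(\zeta)}\mid E,\iota]$ is invariant under real translations, and hence constant. By Lemma 4 it equals $e^{itm}$. Thus, given $(E,\iota)$, the variable $\tilde\Theta(0)$ has the Cauchy density $\operatorname{Im}m/(\pi|x-m|^2)$. At $x=-E$ this density equals $\rho(E)$.

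To use its value at that single point we need continuity. Given $\mathcal S$, the characteristic function of $\tilde\Theta(0)$ at $t>0$ has modulus at most

$$\prod_k(1+t^2\tilde a_k^2)^{-1/4}\le e^{-t\operatorname{Im}s(it)/4}.$$

By (25), the mean of this bound is integrable in $t$. Fourier inversion shows that the conditional density $p_\infty$ of $\tilde\Theta(0)$ at $-E$ satisfies

$$\mathbb E[p_\infty\mid E,\iota]=\rho(E). \tag{27}$$

Let $p_M$ be the density at zero of

$$\Gamma_c(E)=E-H_{cc}+h_c^*G^ch_c,$$

given $(c,E,H^c)$. Set $p_M=0$ if $\nu^{1/2}G^c\nu^{1/2}$ has rank less than three. Infinitely many $\tilde a_k$ are nonzero, by Lemma 4. Dominated convergence in the Fourier integral then shows that $p_M\to p_\infty$ in law, jointly with $(E,\iota)$.

It remains to compare $p_M$ with $\rho_c$. Let $\mu_v$ be the spectral measure of $H+ve_ce_c^*$ at $e_c$. It has an atom of mass $1/\Gamma_c'$ at each solution of $\Gamma_c=v$. Hence, for continuous compactly supported $f,\varphi\ge0$,

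$$\int\varphi(v)\int f\,d\mu_v\,dv=\int f(E)\varphi(\Gamma_c(E))\,dE.$$

Take expectations and let $\varphi$ tend to a delta function. Fatou's lemma gives $\rho_c(E)\ge\mathbb E[p_M\mid c,E]$ almost everywhere. Together with (27), this yields

$$\liminf\mathbb E\big[\iota\,(\rho_c(E)-\rho(E))\big]\ge0.$$

Now choose $\iota=1\{\rho_c(E)<\rho(E)\}$. Then $N^{-1}\sum_i\int_I(\rho-\rho_i)_+\to0$. Such intervals $I$ exhaust the mass of $\rho$, and both densities have total mass one. Since the sequence of profiles was arbitrary, we arrive at the main result.

**Proposition 2.** *There is a function $\epsilon(M)$, tending to zero as $M\to\infty$, such that (2) holds for $\beta=1,2$, for all $N$, and for all $S$ satisfying (1). In particular, for every Borel set $J$,*

$$\Big|\frac1N\mathbb E\,\#\{\text{eigenvalues of }H\text{ in }J\}-\int_J\rho\Big|\le\epsilon(M).$$

Apply this to $H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$ and square the eigenvalues. This cannot increase the $L^1$ distance, and we obtain the Laguerre case.

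**Proposition 3.** *Let $X$ be a square matrix with independent centred real or complex Gaussian entries. Suppose that their variances form a doubly stochastic matrix, not necessarily symmetric, obeying the bounds in (1). Then the mean eigenvalue density of $XX^*$ is within $\epsilon(M)$ in $L^1$ of the Marchenko–Pastur density $\frac1{2\pi}\sqrt{(4-x)/x}$ on $(0,4)$.*

## VII. Matching with the GOE and GUE

The limit $s$ can be identified completely. We use Theorem 1.5 of [14], which states the following for rational $\beta>0$. Let $s$ be a random Herglotz function with all moments finite, whose representing measure is a locally finite sum of unit masses. Suppose that

$$\mathbb E\Big[\Big(s(\zeta)^2+1+\big(\tfrac2\beta-1\big)s'(\zeta)\Big)F+\tfrac2\beta\mathcal D_\zeta F\Big]=0$$

for all nonreal $\zeta$ and all finite products $F=\prod_l s(w_l)$ with nonreal $w_l$, including the empty product. Then the poles of $s$ form the $\mathrm{Sine}_\beta$ process of intensity $1/\pi$.

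In our setting, $|s(iK)-m|\le\delta$ implies $|s(i)|\le CK$ by the Schwarz–Pick lemma. So (25) shows that $s$ and its derivatives have all moments. By (22) we may then let $K\to\infty$ in (23), which removes the cutoff for polynomial $F$.

Conditionally on $(E,\iota)$, the function $(s(\zeta/y)+E/2)/y$ with $y=\pi\rho(E)$ therefore satisfies the hypotheses above. This proves our last result.

**Proposition 4.** *Let $I\subset(-2,2)\setminus\{0\}$ be a compact interval. Along any sequence of profiles satisfying (1) with $M\to\infty$, choose arbitrary measurable sets $J_i\subset I$ with $\liminf N^{-1}\sum_i|J_i|>0$. Let $(c,E)$ be uniform on $\{(i,E):E\in J_i\}$. Then the points $\rho(E)/a$, where $a$ runs over the nonzero eigenvalues of*

$$S_c^{1/2}(H^c-E)^{-1}S_c^{1/2},$$

*converge in law to the $\mathrm{Sine}_\beta$ process of unit intensity.*

For the GOE and GUE, $S_c$ is $1/N$ times the identity. The points are then the unfolded eigenvalues $N\rho(E)(\lambda_k-E)$ of the minor, and we recover the classical bulk limit.

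In general the numbers $1/a$ are the strengths $\zeta$ for which the locally perturbed matrix $H^c-\zeta S_c$ has eigenvalue $E$. Proposition 4 therefore applies even when the eigenvalues of $H$ themselves are Poisson distributed, as happens for sufficiently long one-dimensional band matrices [18].
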